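# A short proof that homotopically related satellite operators agree up to (1)-solvability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manchester showed that homotopically related satellite operators, such as the Mazur pattern and the identity, agree modulo (1)-solvable knots. We give a short proof. We add copies of $S^2\times S^2$ to turn the homotopy between the two axes into an embedded annulus, and then replace a neighborhood of the annulus by the exterior of the companion knot times an interval. The result is a (1)-solution. Its second homology is generated by the added spheres, each with one disk exchanged for a Seifert surface. The same manifold gives Manchester's homotopy ribbon refinement.

## 1. Introduction

The Mazur pattern $Q$ is a satellite operator of winding number one which sends the unknot to the unknot. Cochran–Franklin–Hedden–Horn [CFHH] showed that $Q(J)$ need not be smoothly concordant to $J$, but it is possible that these knots are always topologically concordant. The model for such behavior is Whitehead doubling, which by work of Freedman [F] produces only topologically slice knots. Cochran–Friedl–Teichner [CFT] extended Freedman's result to every satellite operator whose axis is nullhomotopic in a slice disk exterior for the pattern knot. Manchester [M] introduced a version of this hypothesis which compares two operators.

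Throughout, knots are oriented, $-K$ is the reversed mirror image of $K$, and $I=[0,1]$. Manifolds and concordances are smooth unless we say otherwise, and homology has integer coefficients.

**Definition 1.1.** Let $P_0$ and $P_1$ be the satellite operators given by links $K_0\cup\eta_0$ and $K_1\cup\eta_1$. They are *homotopically related* if there is a concordance $C\subset S^3\times I$ from $K_0$ to $K_1$ in whose complement the axes $\eta_0\times\{0\}$ and $\eta_1\times\{1\}$ are freely homotopic.

For example, $Q$ is homotopically related to the identity operator. In both cases the pattern knot is the unknot, whose product concordance has complement with fundamental group $\mathbb Z$, and both axes represent the positive generator.

Ray asked whether homotopically related operators always agree up to topological concordance (see [M, Question 1.3]). The main theorem of [M] gives evidence for this in terms of the solvable filtration of Cochran–Orr–Teichner [COT].

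**Theorem 1.2** (Manchester [M, Theorem 1.4]). *If $P_0$ and $P_1$ are homotopically related, then $P_0(J)\#-P_1(J)$ is (1)-solvable for every knot $J$. That is, $P_0$ and $P_1$ agree modulo the subgroup $\mathcal F_{(1)}$ of (1)-solvable knots.*

The purpose of this paper is to simplify the proof. The argument in [M] attaches two copies of the 0-surgery on $J$ times an interval to the exterior of $C$, and deletes a neighborhood of an immersed annulus joining the axes. This creates a new boundary component, which is identified by a surgery diagram and then filled in with a 4-manifold built from a slice disk exterior and additional handles. Five lemmas track the homology through these stages.

We remove the double points of the annulus first. Its neighborhood is then a product, and a single cut-and-paste operation produces the (1)-solution. No Kirby calculus is needed, and one comparison map computes all of the homology. We use no result from [M].

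Both of our moves are known.

- Removing double points by adding copies of $S^2\times S^2$ goes back to Norman [N] and Suzuki [S]. Conway–Nagel [CN, Section 2] apply Norman's trick to the companion of a satellite, whereas we work with the axis.
- Replacing a neighborhood of an embedded annulus by a knot exterior times an interval is the construction of Cochran–Davis [CD, Theorem 3.1], who use it to produce slice knots. It has been applied to the solvable filtration by Davis–Martin–Otto–Park [DMOP], and Davis [D, Proposition 4.1] uses a related gluing.

We also follow [M] in correcting a framing with local kinks, and in taking the genus of our surfaces from Seifert surfaces for $J$. What we add is the observation that the two moves, performed in this order, already give a (1)-solution.

Section 2 collects the definitions. Section 3 proves Theorem 1.2 and then recovers the homotopy ribbon refinement from [M].

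## 2. Background

Write $E_K$ for the exterior of a knot $K$, write $M_K$ for its 0-surgery, and write $\nu$ for a tubular neighborhood. We regard $D^2$ as the unit disk in $\mathbb C$, and we round corners without comment.

**Definition 2.1.** A *satellite operator* $P$ is given by an oriented link $K\cup\eta\subset S^3$ whose component $\eta$, the *axis*, is unknotted. Identify $\nu(\eta)$ with $S^1\times D^2$ using the 0-framing. For a knot $J$, identify $\partial E_J$ with $S^1\times\partial D^2$ so that $S^1\times\{1\}$ is a meridian of $J$ and $\{1\}\times\partial D^2$ is a preferred longitude. Replacing $\nu(\eta)$ by $E_J$ gives $S^3$ again, and $P(J)$ is the image of $K$.

This replacement turns $E_K$ into $E_{P(J)}$, and it turns the meridian and preferred longitude of $K$ into those of $P(J)$.

We will use the standard description
$$M_{K\#-K'}=E_K\cup(T^2\times I)\cup -E_{K'},\tag{1}$$
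in which the collar $T^2\times I$ matches meridian with meridian and preferred longitude with preferred longitude. In particular, (1) describes the boundary of the exterior of a concordance from $K$ to $K'$. By Alexander duality, such an exterior has the homology of a circle, and its first homology is generated by a meridian.

The following notion is due to Cochran–Orr–Teichner [COT]. We state it in the form used in [M].

**Definition 2.2.** A knot $K$ is *(1)-solvable* if $M_K$ is the boundary of a compact oriented smooth 4-manifold $V$, called a *(1)-solution*, with these properties:

1. Inclusion induces an isomorphism $H_1(M_K)\to H_1(V)$.
2. $H_2(V)$ has a basis of closed connected embedded surfaces $S_1,T_1,\dots,S_n,T_n$ with trivial normal bundles. They are pairwise disjoint, except that $S_i$ meets $T_i$ transversely in one point.
3. The fundamental group of each of these surfaces maps into the commutator subgroup of $\pi_1(V)$.

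## 3. Construction of a (1)-solution

Let $P_0$, $P_1$ and $C$ be as in Definition 1.1, let $W$ be the exterior of $C$, and let $J$ be any knot. By hypothesis $\eta_0,\eta_1\subset\partial W$ are freely homotopic in $W$. We first put the homotopy in a convenient form.

**Lemma 3.1.** *There is a properly immersed annulus $A$ in $W$ from $\eta_0$ to $\eta_1$, with only transverse double points, which has a normal framing restricting to the 0-framing at both ends.*

*Proof.* By general position, the homotopy can be taken to be a proper immersion $A$ with only transverse double points. Add local kinks until the signed count of double points is zero.

The normal bundle of $A$ is an oriented plane bundle over $S^1\times I$, so the 0-framing of $\eta_0$ extends over $A$. It induces some framing $k\in\mathbb Z$ on $\eta_1$. Let $A^+$ be the corresponding push-off. Each double point of $A$ contributes two points of its own sign to $A\cap A^+$, and there are no other intersections, so $A\cdot A^+=0$. On the other hand, the intersection number of two surfaces in $S^3\times I$ is, up to sign, the difference of the linking numbers of their boundaries at the two ends. Here that difference is $k$. Hence $k=0$. ∎

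**Removing the double points.** Let $n$ be the number of double points of $A$. Around each one choose a ball $D^2\times D^2$ which meets $A$ in the two sheets $D^2\times\{0\}$ and $\{0\}\times D^2$. Since the sheets are contractible, we may assume that the framing of $A$ is constant on each of them.

Write $S^2=\mathbb C\cup\{\infty\}$, and let $D'=\{|z|\geq1\}\cup\{\infty\}$ be the disk complementary to $D^2$. Replace each ball by
$$(S^2\times S^2)\setminus\operatorname{int}(D^2\times D^2),$$
which has the same boundary, and replace its two sheets by $D'\times\{0\}$ and $\{0\}\times D'$. These two disks are disjoint, and the constant framings extend over them. We obtain an embedded annulus $A'$ in
$$X=W\,\#\,n(S^2\times S^2),$$
still framed by the 0-framing at both ends. Thus $A'$ has a tubular neighborhood
$$N=S^1\times D^2\times I$$
whose ends are $\nu(\eta_0)$ and $\nu(\eta_1)$, parametrized as in Definition 2.1.

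In the $i$th summand, let $S_i=S^2\times\{\infty\}$ and $T_i=\{\infty\}\times S^2$. Since $H_2(W)=0$, these $2n$ spheres are a basis for $H_2(X)$. They have trivial normal bundles, and their only intersections are the transverse points $S_i\cap T_i=\{(\infty,\infty)\}$, which lie off $A'$.

Each sphere meets $A'$ transversely in exactly one point: $S_i$ in $(0,\infty)$ and $T_i$ in $(\infty,0)$. Parametrize $A'\cong S^1\times I$ so that these $2n$ points lie on the arc $\{1\}\times I$, and take $N$ thin and of product form in the summands. Then each sphere meets $N$ in a single disk $\{1\}\times D^2\times\{t\}$, and different spheres have different values of $t$.

**Gluing in the companion.** Let $X_0$ be the closure of $X\setminus N$, and define
$$V=X_0\cup(E_J\times I),$$
glued along $S^1\times\partial D^2\times I=\partial E_J\times I$.

On the boundary, this operation replaces each of $\nu(\eta_0)$ and $\nu(\eta_1)$ by $E_J$, exactly as in Definition 2.1, and changes nothing else. Since $\partial X=\partial W=E_{K_0}\cup(T^2\times I)\cup-E_{K_1}$, equation (1) gives
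$$\partial V=E_{P_0(J)}\cup(T^2\times I)\cup-E_{P_1(J)}=M_{P_0(J)\#-P_1(J)}.$$

We compute the homology of $V$ using the standard degree one map from a knot exterior to a solid torus.

**Lemma 3.2.** *There is a map $\Phi\colon V\to X$ which is the identity on $X_0$, sends $E_J\times I$ into $N$, and induces an isomorphism on homology.*

*Proof.* The projection $\partial E_J=S^1\times\partial D^2\to S^1$ has degree one on the meridian of $J$ and degree zero on the longitude. Its class is therefore the restriction of a generator of $H^1(E_J)=[E_J,S^1]$, so it extends over $E_J$. The projection $\partial E_J\to\partial D^2\subset D^2$ extends over $E_J$ because $D^2$ is contractible.

Together these give a map $\varphi\colon E_J\to S^1\times D^2$ which is the identity on the boundary. Both spaces have the homology of a circle, generated by $S^1\times\{1\}$, so $\varphi$ is an isomorphism on homology.

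Define $\Phi$ to be the identity on $X_0$ and $\varphi\times\mathrm{id}$ on $E_J\times I$. The five lemma, applied to the Mayer–Vietoris sequences of $V=X_0\cup(E_J\times I)$ and $X=X_0\cup N$, shows that $\Phi_*$ is an isomorphism. ∎

*Proof of Theorem 1.2.* We check the three conditions of Definition 2.2 for $V$.

(1) The group $H_1(X)=H_1(W)\cong\mathbb Z$ is generated by a meridian of $K_0$, which lies in $X_0$. By Lemma 3.2, the same curve generates $H_1(V)\cong\mathbb Z$. In $\partial V$ this curve is a meridian of $P_0(J)$, so it also generates $H_1(\partial V)\cong\mathbb Z$.

(2) Fix a connected Seifert surface $\Sigma\subset E_J$ with boundary $\{1\}\times\partial D^2$. Let $F$ be one of the spheres $S_i,T_i$, and let $\{1\}\times D^2\times\{t\}$ be the disk in which it meets $N$. Exchange this disk for a copy of $\Sigma$, giving the closed surface
$$\widehat F=(F\cap X_0)\cup(\Sigma\times\{t\})\subset V.$$
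The copies of $\Sigma$ lie at different levels $t$, so the surfaces $\widehat S_i,\widehat T_i$ are embedded and have exactly the same intersections as the spheres.

The cycles $\Phi(\widehat F)$ and $F$ differ by a 2-cycle in $N$, and $H_2(N)=0$. Hence $\Phi_*[\widehat F]=[F]$. By Lemma 3.2, the surfaces $\widehat S_i,\widehat T_i$ are a basis for $H_2(V)$.

Choose a normal framing of $F$. Over the disk $\{1\}\times D^2\times\{t\}$, we may assume it is given by the $S^1$ direction and the $I$ direction. Its restriction to the boundary circle then extends over $\Sigma\times\{t\}$, using the normal direction to $\Sigma$ in $E_J$ and the $I$ direction. So $\widehat F$ has trivial normal bundle.

(3) The surface $\widehat F$ is $\Sigma\times\{t\}$ capped off with a disk, so its fundamental group is generated by loops on $\Sigma\times\{t\}$. A loop on a Seifert surface is nullhomologous in $E_J$, because its normal push-off misses the surface and so has linking number zero with $J$. These loops are therefore nullhomologous in $V$, which means that they lie in the commutator subgroup of $\pi_1(V)$. ∎

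A (1)-solution $V$ is called *homotopy ribbon* if $\pi_1(\partial V)\to\pi_1(V)$ is surjective. Deleting a neighborhood of a spanning arc of $C$ turns $C$ into a slice disk for $K_0\#-K_1$ with exterior $W$, and this disk is called *homotopy ribbon* if $\pi_1(\partial W)\to\pi_1(W)$ is surjective. Our construction also gives Manchester's refinement of Theorem 1.2 in this setting.

**Proposition 3.3** (Manchester [M, Proposition 3.12]). *If $\pi_1(\partial W)\to\pi_1(W)$ is surjective, then $P_0(J)\#-P_1(J)$ has a homotopy ribbon (1)-solution.*

*Proof.* By adding two kinks of opposite signs in Lemma 3.1, we may assume that $n\geq1$. Choose a basepoint on $\partial\nu(\eta_0)$.

By the Seifert–van Kampen theorem, $\pi_1(X)$ is the quotient of $\pi_1(X_0)$ by the normal closure of a meridian of $A'$. This meridian bounds the disk $S_1\cap X_0$. Hence inclusion induces an isomorphism $\pi_1(X_0)\cong\pi_1(X)=\pi_1(W)$.

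Let $Y=\partial W\cap X_0$ be the exterior of $\eta_0\cup\eta_1$ in $\partial W$. By general position $\pi_1(Y)$ surjects onto $\pi_1(\partial W)$, and so by hypothesis it surjects onto $\pi_1(W)\cong\pi_1(X_0)$.

Finally, $\pi_1(V)$ is generated by $\pi_1(X_0)$ and $\pi_1(E_J\times I)$, and hence by loops in $Y$ and loops in $E_J\times\{0\}$. Both of these subspaces lie in $\partial V$. ∎
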